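\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\begin{center}
\textbf{\Large The optimal power saving in the reciprocal sum\\ of lcm of $k$-tuples}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Theta_k$ be the supremum of the $\theta$ for which
$\sum_{n_1,\ldots,n_k\le x}1/[n_1,\ldots,n_k]$ is a polynomial in $\log x$ up to $O(x^{-\theta})$. We show that $\Theta_k$ is governed by a constant $M_k=k^{(1/2+o(1))k}$ attached to $\pm1$ matrices. Using the recent zero-free half-plane $\Re s>7/8$ of $\zeta(s)$, we prove that
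$$
\frac1{8M_k}\le\Theta_k\le\frac{1+9/k}{2M_k},
$$
the first inequality for all $k\ge3$ and the second for an infinite set of $k$ with bounded gaps. Under the Lindel\"of hypothesis, $\Theta_k\sim1/(2M_k)$ as $k\to\infty$. We also prove $\Theta_3\ge1/2$, and the same results for two related sums.
\end{abstract}

\section{Introduction}
Fix $k\ge3$, and write $[n_1,\ldots,n_k]$ for the least common multiple of positive integers $n_1,\ldots,n_k$. We study the sums
$$
S_k(x)=\sum_{n_1,\ldots,n_k\le x}\frac1{[n_1,\ldots,n_k]},\qquad
V_k(x)=\sum_{n_1,\ldots,n_k\le x}\frac{n_1\cdots n_k}{[n_1,\ldots,n_k]},
$$
and the part $U_k(x)$ of $S_k(x)$ with $\gcd(n_1,\ldots,n_k)=1$. Put $T^{(1)}=S_k$, $T^{(2)}=U_k$ and $T^{(3)}(x)=x^{-k}V_k(x)$.

Hilberdink, Luca, and T\'oth~\cite{HLT} found the order of magnitude of $S_k$ and $U_k$, and conjectured asymptotic formulas. Essouabri, Salinas Zavala, and T\'oth~\cite{EST} proved that
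\begin{equation}\label{asy}
T^{(i)}(x)=P^{(i)}(\log x)+O(x^{-\theta})\qquad(i=1,2,3)
\end{equation}
for some $\theta>0$, with polynomials of degrees $2^k-1$, $2^k-2$ and $2^k-k-1$. Let $\Theta_k^{(i)}$ be the supremum of the $\theta$ for which \eqref{asy} holds. The best bounds we know of are those of Kim~\cite[Theorem 1.1]{K}:
\begin{equation}\label{kim}
\Theta_k^{(1)},\ \Theta_k^{(3)}\ge\frac{2^k}{(k+1)^{\frac{k+1}2}}\cdot\frac3{2^k+6k-5},
\end{equation}
and the same for $\Theta_k^{(2)}$ with $2^k+6k-6$ in the last denominator. For $k=3$, \eqref{kim} gives $1/14$.

We remove the factor of size $2^{-k}$ from \eqref{kim}, and we show that the superexponential decay of the exponent is a property of the sums themselves. Let $\one=(1,\ldots,1)$, let $\|\cdot\|$ be the $\ell^1$ norm, and put
$$
N_k=\max\big\{\|A^{-1}\one\| : A\in\{\pm1\}^{k\times k},\ \det A\ne0\big\},\qquad M_k=\frac{N_k+1}2.
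$$
Hadamard's inequality and a theorem of Alon and V\~u~\cite{AV} give (see Lemma~\ref{growth})
\begin{equation}\label{Mk}
M_k\le\frac{(k+1)^{\frac{k+1}2}}{2^k},\qquad M_k=k^{(1/2+o(1))k}.
\end{equation}

Let $\mu(\sigma)$ be the infimum of the $c\geq0$ with $\zeta(\sigma+it)\ll t^c$ as $t\to\infty$. Let $\lambda\in[0,1/2]$ be the largest number with $\mu(1-\lambda)=0$. The Lindel\"of hypothesis says that $\lambda=1/2$. By a theorem in the recent preprint~\cite[Theorem 1.1]{O}, $\zeta(s)\ne0$ for $\Re s>7/8$. Littlewood's argument~\cite[\S14.2]{Ti}, which applies to any zero-free half-plane, then gives
\begin{equation}\label{qrh}
\lambda\ge1/8.
\end{equation}
We use \eqref{qrh} only in parts i) and ii) of Corollary~\ref{cor}. The two theorems do not depend on it.

\begin{theorem}\label{lower}
Let $k\ge3$ and $i\in\{1,2,3\}$. If $0<\beta\le1/2$ and $a=2^{k-1}\mu(1-\beta)<1$, then
$$
\Theta_k^{(i)}\ge\frac{\beta}{(1+a)M_k}.
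$$
In particular, $\Theta_k^{(i)}\ge\lambda/M_k$. Moreover, $\Theta_3^{(i)}\ge1/2$.
\end{theorem}

This improves \eqref{kim} for every $k\geq3$ even with classical estimates. Weyl's bound $\mu(1-\beta)\le\beta/3$ gives $\Theta_k^{(i)}\ge3/(2^kM_k)$ for $k\ge4$. Ford's bound $\mu(1-\beta)\le4.45\beta^{3/2}$~\cite{F}, with $\beta=2^{-2k/3-1}$, gives $\Theta_k^{(i)}\ge2^{-2k/3}/(4M_k)$. Our main result goes in the opposite direction.

\begin{theorem}\label{upper}
Let $k\ge100$ and $i\in\{1,2,3\}$. If
\begin{equation}\label{gap}
2\lambda M_k>(1+9/k)M_{k-1},
\end{equation}
then $\Theta_k^{(i)}\le(1+9/k)/(2M_k)$. Condition \eqref{gap} holds for all $k\ge100$ if $\lambda\ge0.28$, and for an infinite set of $k$ with bounded gaps if $\lambda>0$.
\end{theorem}

\begin{cor}\label{cor}
Let $i\in\{1,2,3\}$.

i) For all $k\ge3$,
$$
\Theta_k^{(i)}\ge\frac1{8M_k}\ge\frac18\cdot\frac{2^k}{(k+1)^{\frac{k+1}2}}.
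$$

ii) For an infinite set of $k$ with bounded gaps, $\Theta_k^{(i)}\le(1+9/k)/(2M_k)$. On this set, $\Theta_k^{(i)}\asymp1/M_k=k^{-(1/2+o(1))k}$.

iii) Under the Lindel\"of hypothesis, for all $k\ge100$,
$$
\frac1{2M_k}\le\Theta_k^{(i)}\le\frac{1+9/k}{2M_k}.
$$
\end{cor}

We have not proved the bound in ii) for every large $k$ without a further hypothesis. It would follow if $M_k\ge5M_{k-1}$ for all large $k$.

We write the Mellin transform of $T^{(i)}$ as a $(k-1)$-fold integral and move the contours, as in de la Bret\`eche~\cite{dlB} and Kim~\cite{K}, but we choose the final contour separately on each intersection of polar hyperplanes. The terms that still contain an integral are then controlled by $M_{k-1}$, and the others are explicit. Section 2 contains the combinatorics, and Section 3 proves Theorem~\ref{lower}. In Section 4 we show that the explicit terms grow because of the functional equation of $\zeta$, as in the Piltz divisor problem~\cite[Chapter XII]{Ti}. The main work is to prove that they do not cancel each other.

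Implied constants may depend on $k$ and on all fixed parameters, and $\epsilon>0$ is arbitrarily small. For $s\in\C^k$ and $J\subseteq\{1,\ldots,k\}$ we write $s_J=\sum_{j\in J}s_j$. The \emph{jet} of a holomorphic germ is its Taylor polynomial of order $D=2^k$.

\section{Rigid $k$-tuples}
The letter $\eta$ denotes an element of $\{\pm1\}^k$, and $W$ is the group of signed permutations of the coordinates. For $b\in\R^k$ put
$$
n_\eta(b)=\frac{1-\eta\cdot b}2,\qquad M(b)=\max_\eta n_\eta(b)=\frac{1+\|b\|}2,\qquad E(b)=\{\eta:\eta\cdot b=1\}.
$$
We call $b$ \emph{rigid} if $E(b)$ spans $\R^k$. The rigid tuples are the vectors $A^{-1}\one$ of the introduction. They form a finite $W$-stable subset of $\Q^k$, on which the maximum of $M(b)$ is $M_k$. A rigid $b$ is \emph{large} if $M(b)>M_{k-1}$.

If $\one\cdot v=1$, the numbers $n_\eta(v)$ are the subset sums $v_J$. Such a $v$ is rigid exactly when its vanishing subset sums determine it up to a scalar.

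\begin{lemma}\label{growth}
The sequence $M_k$ is nondecreasing, and a large tuple has no zero coordinate. The estimates \eqref{Mk} hold, and
\begin{equation}\label{ratio}
M_k\ge2\,\frac{k-2}{k-1}M_{k-1},\qquad M_{k+m+1}\ge M_kM_m.
\end{equation}
\end{lemma}
\begin{proof}
Since $E((b,0))=E(b)\times\{\pm1\}$, the tuple $(b,0)$ is rigid if and only if $b$ is. This gives the first sentence.

Let $b\in[0,\infty)^{k-1}$ be rigid with $\|b\|=N_{k-1}$ and smallest coordinate $b_{k-1}$. Put $\Sigma=\|b\|-b_{k-1}$. Define $b'=(b_1,\ldots,b_{k-2},y,y')$ by $y-y'=b_{k-1}$ and $y+y'=\Sigma+1$. Then $E(b')$ contains $(\eta,-\eta_{k-1})$ for each $\eta\in E(b)$, and also $(-1,\ldots,-1,1,1)$. So $b'$ is rigid, and $M_k\ge\Sigma+1\ge\frac{k-2}{k-1}(N_{k-1}+1)$.

Next let $v\in\R^k$ and $v'\in\R^m$ be rigid of maximal norm. After sign changes, both have coordinate sum $1$, and then $M_k$ is a subset sum of $v$. The tuple $(v,-M_kv',M_k)$ has coordinate sum $1$. Its vanishing subset sums determine each of the three blocks up to a scalar, and they tie the first and third scalars to the second. So it is rigid, and its norm exceeds $2M_kM_m$. This proves \eqref{ratio}.

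If $b=A^{-1}\one$, then
$$
\det\begin{pmatrix}A&\one\\ \eta^T&1\end{pmatrix}=2n_\eta(b)\det A.
$$
Since $|\det A|\ge2^{k-1}$, Hadamard's inequality gives the first part of \eqref{Mk}. By~\cite{AV}, there is an invertible zero-one matrix $B$ of order $k-1$ whose inverse has an entry of absolute value $k^{(1/2+o(1))k}$. Border $\one\one^T-2B$ by a row and a column of ones. The resulting $\pm1$ matrix $A$ has $-B^{-1}/2$ as a block of its inverse. Every entry of $A^{-1}$ is at most $\max_\eta\|A^{-1}\eta\|\le N_k$ in absolute value, and the second part follows.
\end{proof}

The next lemma supplies the tuple whose contribution will be shown not to cancel.

\begin{lemma}\label{special}
For $k\ge6$ there are a large $b\in(0,\infty)^k$ with $M(b)\ge(1-2/k)M_k$, and a basis $\eta^1,\ldots,\eta^k\in E(b)$, such that
$$
\one=\sum_{r\le k}c_r\eta^r,\qquad c_1<0,\qquad c_2,\ldots,c_k>0.
$$
\end{lemma}
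\begin{proof}
By \eqref{ratio}, $(1-2/k)N_k>N_{k-1}$. Choose $A$ such that $A^{-1}\one$ has nonnegative coordinates and norm $N_k$. The rigid tuple $c=(A^T)^{-1}\one$ has coordinate sum $N_k\ge\|c\|$, so it has the same two properties. Both tuples are large, hence have positive coordinates. Order the rows of $A$ so that $c_1\le N_k/k$.

For $0\le y\le2$ let $b(y)=A^{-1}(1-y,1,\ldots,1)^T$. Its coordinate sum is
$$
N_k-yc_1\ge(1-2/k)N_k>N_{k-1}.
$$
Suppose that $b_j(y)=0$ for some $j$ and $y$. As $b_j(0)>0$, we have $(A^{-1})_{j1}\ne0$. So deleting row $1$ and column $j$ of $A$ leaves an invertible matrix. The other coordinates of $b(y)$ then form a rigid $(k-1)$-tuple of norm greater than $N_{k-1}$, which is impossible. Hence $b=b(2)$ has positive coordinates. Take for $\eta^r$ the rows of $A$ with the first one negated, and replace $c_1$ by $-c_1$.
\end{proof}

For $u\in\C^k$ put $l_\eta(u)=-\eta\cdot u/2$.

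\begin{lemma}\label{span}
Let $b\in(0,\infty)^k$, and let $\Gamma$ be the group of permutations fixing $b$. The jet at $0$ of every $\Gamma$-invariant polynomial in $u$ is a linear combination of jets of products
$$
\prod_{\eta:\ n_\eta(b)>0}f_{n_\eta(b)}\big(l_\eta(u)\big),
$$
where the $f_n$ are holomorphic germs in one variable.
\end{lemma}
\begin{proof}
These linear combinations form a finite-dimensional algebra $\mathcal R$ containing $1$. Take $f_n(w)=\exp(yw^m)$ for one $n$ and $f_n=1$ for the others, and differentiate at $y=0$. This shows that $\sum_{\eta\cdot b=c}(\eta\cdot u)^m\in\mathcal R$ for $c<1$, and hence for all $c$ by $\eta\mapsto-\eta$. So for real $y,r$, the algebra contains
$$
2^{-k}\sum_\eta e^{y\eta\cdot b+r\eta\cdot u}=\prod_j\cosh(yb_j+ru_j).
$$
It also contains the logarithm of this jet, which is a polynomial in it. The coefficient of $r^m$ gives
$$
\sum_j\tanh^{(m-1)}(yb_j)\,u_j^m\in\mathcal R\qquad(m\ge1).
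$$
The functions $y\mapsto\tanh^{(m-1)}(cy)$ with distinct $c>0$ are linearly independent, as their poles nearest to $0$ show. Hence $\mathcal R$ contains all the power sums $\sum_{b_j=c}u_j^m$, and these generate the $\Gamma$-invariant polynomials.
\end{proof}

\section{The Mellin Transform and Proof of Theorem \ref{lower}}
\subsection{The Dirichlet series}
For $\Re s_1,\ldots,\Re s_k>0$ let
$$
F(s)=\sum_{n_1,\ldots,n_k\ge1}\frac{n_1^{-s_1}\cdots n_k^{-s_k}}{[n_1,\ldots,n_k]}.
$$
We obtain $F$ from a more symmetric function with one more variable $z$. Put $\ell_\eta=(z-\eta\cdot s)/2$. When $z=\one\cdot s$, we have $\ell_\eta=s_J$ with $J=\{j:\eta_j=-1\}$. Order $\{\pm1\}^k$ coordinatewise, and let $\prod'$ denote a product over unordered pairs of incomparable elements $\eta,\eta'$. These pairs are the edges of the coprimality graph of~\cite{K}.

\begin{lemma}\label{euler}
There is a Dirichlet series $H(z,s)$ in the $2^k$ variables $\ell_\eta$, absolutely convergent when all $\Re\ell_\eta>-2/3$, with $H(0,0)>0$, such that
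\begin{equation}\label{G}
G(z,s)=H(z,s)\prod_\eta\zeta(1+\ell_\eta)\ \sideset{}{'}\prod\zeta(2+\ell_\eta+\ell_{\eta'})^{-1}
\end{equation}
satisfies $G(z,\gamma s)=G(z,s)$ for $\gamma\in W$, and $F(s)=(\ell_{\one}G)|_{z=\one\cdot s}$.
\end{lemma}
\begin{proof}
When all $\Re\ell_\eta>0$, define
$$
G(z,s)=\sum_{N\ge1}N^{-1-z/2}\prod_{j\le k}\sum_{d\mid N}(d/\sqrt N)^{-s_j}.
$$
The substitution $d\mapsto N/d$ gives the invariance. With $X_\eta=p^{-1-\ell_\eta}$, the Euler factor at $p$ is
$$
G_p=\sum_{m\ge0}\ \sum_{\eta^1\le\cdots\le\eta^m}X_{\eta^1}\cdots X_{\eta^m},
$$
because such a chain is determined by the number of entries $-1$ in each coordinate. The power series
$$
H_p=G_p\prod_\eta(1-X_\eta)\ \sideset{}{'}\prod(1-X_\eta X_{\eta'})^{-1}
$$
converges in the unit polydisc, has constant term $1$, and has no terms of degree $1$ or $2$. So $H=\prod_pH_p$ has the stated properties. For $z=\one\cdot s$,
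$$
(1-X_{\one})G_p=\Big(1-\frac1p\Big)\sum_{m\ge0}p^{-m}\prod_j\sum_{\nu=0}^mp^{-\nu s_j},
$$
which is the Euler factor of $F$.
\end{proof}

Let $\kappa^{(1)}(s)=\prod_js_j^{-1}$ and $\kappa^{(3)}(s)=\prod_j(1+s_j)^{-1}$, and put
$$
\Omega^{(1)}=\kappa^{(1)}F,\qquad\Omega^{(2)}=\frac{\Omega^{(1)}}{\zeta(1+\one\cdot s)},\qquad\Omega^{(3)}=\kappa^{(3)}F.
$$
Let $\mathcal U_\beta=\{y\in\R^k:y_J>-\beta\text{ for all }J\}$ and $0\le a<1$. We say that $\Omega$ is \emph{of type $a$ on $\mathcal U_\beta$} if $\Omega(s)\prod_{J\ne\emptyset}s_J^2$ is holomorphic for $\Re s\in\mathcal U_\beta$ and, for each $\epsilon>0$,
\begin{equation}\label{type}
\Omega(s)\ll(1+\|t\|)^{a+\epsilon}\prod_j(1+|t_j|)^{-1},\qquad t=\Im s,
\end{equation}
whenever $\Re s$ lies in a compact subset of $\mathcal U_\beta$ and $|s_J|\ge\epsilon$ for all $J\ne\emptyset$. For such $\Omega$ and $\Re z>0$, put
\begin{equation}\label{Z}
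Z(z)=\frac1{(2\pi)^{k-1}}\int_{\tau\in\R^k,\ \one\cdot\tau=0}\Omega\Big(\frac zk\one+i\tau\Big)\,d\tau_1\cdots d\tau_{k-1}.
\end{equation}

\begin{lemma}\label{mellin}
For $\beta$ and $a$ as in Theorem~\ref{lower}, each $\Omega^{(i)}$ is of type $a$ on $\mathcal U_\beta$. The corresponding function \eqref{Z} is
$$
Z^{(i)}(z)=\int_1^\infty T^{(i)}(x)x^{-z-1}dx.
$$
\end{lemma}
\begin{proof}
By Lemma~\ref{euler}, $F(s)/\prod_{J\ne\emptyset}\zeta(1+s_J)$ is holomorphic and bounded for $\Re s$ in compact subsets of $\mathcal U_{1/2}$. The function $\phi(x)=\mu(1-x)$ is convex, nondecreasing, and zero for $x\le0$. So it is superadditive on $[0,\infty)$. For $y\in\mathcal U_\beta$, the negative coordinates of $y$ have sum greater than $-\beta$. Hence $\phi(-y_J)+\phi(-y_{J^c})\le\phi(\beta)$. Summing over the $2^{k-1}$ complementary pairs gives \eqref{type}. In $\Omega^{(2)}$ one zeta factor is simply absent.

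Extracting the gcd shows that $F(s)/\zeta(1+\one\cdot s)$ is the part of $F$ with $\gcd(n_1,\ldots,n_k)=1$. Let $\alpha=0$ for $i=1,2$ and $\alpha=1$ for $i=3$. The function equal to $(n_je^{-y})^\alpha e^{-zy/k}$ for $y\ge\log n_j$, and to $0$ otherwise, has Fourier transform $n_j^{-s_j}/(s_j+\alpha)$, where $s_j=z/k+i\tau_j$. This lies in $L^p$ for every $p>1$. So the integral of the product of these $k$ functions is the absolutely convergent convolution of their transforms at $0$. Divide by $[n_1,\ldots,n_k]$ and sum.
\end{proof}

\subsection{Moving the contours}
A \emph{flat} is an intersection $\Lambda\subseteq\R^k$ of hyperplanes $y_J=0$ on which $\one\cdot y$ is not identically zero. We allow $\Lambda=\R^k$. Put $\Lambda^0=\{y\in\Lambda:\one\cdot y=0\}$, and fix a Lebesgue measure on it. A point of $\Lambda$ is \emph{regular} if the only forms $y_J$ vanishing there are those vanishing on all of $\Lambda$. The components of the set of regular points are convex cones, called \emph{chambers}.

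In each flat we fix a regular point $v_\Lambda$ with $\one\cdot v_\Lambda=1$. The flats of dimension one are the lines $\R v$ with $v$ rigid and $\one\cdot v=1$. For the other flats we can arrange that
\begin{equation}\label{choice}
M(v_\Lambda)\le M_{k-1}+\epsilon\qquad(\dim\Lambda\ge2).
\end{equation}
Indeed, $\{v\in\Lambda:\one\cdot v=1\}$ is defined by $r\le k-1$ independent equations $\eta\cdot v=1$. An invertible $r\times r$ minor gives a solution that is a rigid $r$-tuple padded with zeros, and there are regular points arbitrarily near it.

For flats $\Lambda'\subset\Lambda$ with $\dim\Lambda'=\dim\Lambda-1$, fix $d\in\Lambda^0\setminus\Lambda'$. The \emph{residue} of a meromorphic function $\omega$ on the complexification of $\Lambda$ is the function $s\mapsto\Res_{w=0}\omega(s+wd)$ on that of $\Lambda'$. A \emph{residue operator} for $\Lambda$ is a linear combination of iterated residues along chains of flats from $\R^k$ to $\Lambda$.

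\begin{prop}\label{shift}
There are residue operators $R_\Lambda$, depending only on the choices above, with the following property. Let $\Omega$ be of type $a$ on $\mathcal U_\beta$. Then
$$
Z_\Lambda(z)=\int_{\Lambda^0}(R_\Lambda\Omega)(zv_\Lambda+i\tau)\,d\tau
$$
is holomorphic for $-\beta/M(v_\Lambda)<\Re z<0$. The function $Z$ continues meromorphically to $\Re z>-\beta/\max_\Lambda M(v_\Lambda)$, with no pole other than $0$, and
\begin{equation}\label{decomp}
Z(z)=\sum_\Lambda Z_\Lambda(z)\qquad(\Re z<0).
\end{equation}
In closed vertical substrips of their domains, $Z$ and $Z_\Lambda$ are $O(|\Im z|^{a-1+\epsilon})$ for $|\Im z|\ge1$.
\end{prop}
\begin{proof}
Let $\omega$ be an iterated residue of $\Omega$ on $\Lambda$. Its poles have bounded order and lie on the hyperplanes $s_J=0$ that do not contain $\Lambda$. Where these $s_J$ are bounded away from $0$, Cauchy's formula writes $\omega(s)$ as an integral of $\Omega(s+u)$ over a fixed torus of vectors $u$. The torus may be taken arbitrarily small, and all $|(s+u)_J|\gg1$ on it. So $\omega$ also satisfies \eqref{type} there.

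For real $Y$ we have
\begin{equation}\label{slice}
\int_{t\in\Lambda,\ \one\cdot t=Y}(1+\|t\|)^{a+\epsilon}\prod_j(1+|t_j|)^{-1}dt\ll(1+|Y|)^{a-1+2\epsilon}.
\end{equation}
To see this, consider the part where $1+\|t\|\asymp T\gg1+|Y|$ and $|t_j|$ is the largest coordinate. Since $\one\cdot t$ is fixed, coordinates for the integration can be chosen among the other $t_i$. So this part is $O(T^{a-1+\epsilon}\log^k2T)$, and we sum over dyadic $T$.

For a chamber $C$ of $\Lambda$, put
$$
I_C[\omega](z)=\int_{\Lambda^0}\omega\big(y+i(\Im z)v_\Lambda+i\tau\big)d\tau,\qquad y\in C\cap\mathcal U_\beta,\quad\one\cdot y=\Re z.
$$
By Cauchy's theorem this does not depend on $y$. It is holomorphic in a strip adjacent to the imaginary axis, and it is bounded by \eqref{slice}. Let $C$ and $C'$ be adjacent chambers, and let $\Lambda'$ be the span of their common face.

\textbf{Case 1}: $\Lambda'\ne\Lambda^0$. Then $\Lambda'$ is a flat, and the common face is a chamber $C''$ of $\Lambda'$. We cross it in the direction $d$. By the residue theorem, $I_C[\omega]-I_{C'}[\omega]$ is a fixed constant times $I_{C''}[\omega']$, where $\omega'$ is the residue of $\omega$.

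\textbf{Case 2}: $\Lambda'=\Lambda^0$. Take $y^*\in\mathcal U_\beta$ in the relative interior of the common face, and consider $\int_{\Lambda^0}\omega(y^*+zv_\Lambda+i\tau)d\tau$ for $|\Re z|$ small. Each polar form $s_J$ is a multiple of $z$ or has real part bounded away from $0$. So the integral is holomorphic for $z\ne0$, and \eqref{slice} bounds it for $|\Im z|\geq1$. It has at most a pole at $0$, by the maximum principle applied to $z^m\omega$ for a fixed large $m$. It continues both $I_C[\omega]$ and $I_{C'}[\omega]$.

Any two chambers are joined by a chain of adjacent ones. By induction on $\dim\Lambda$, every $I_C[\omega]$ therefore continues to a strip around the imaginary axis, with the stated bound and no pole other than $0$. Moreover, it differs from the function of the chamber containing $-v_\Lambda$ by a fixed linear combination of such functions on smaller flats. Starting from the positive orthant of $\R^k$ and repeating this substitution, we reach \eqref{decomp} for small negative $\Re z$. The right side of \eqref{decomp} gives the remaining continuation, because for $\sigma>0$ we have $-\sigma v_\Lambda\in\mathcal U_\beta$ exactly when $\sigma M(v_\Lambda)<\beta$.
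\end{proof}

For a line $\Lambda=\R v$ we write $Z_v=Z_\Lambda$. No integral remains in this case, and
\begin{equation}\label{rho}
Z_v(z)=\rho_v[\Omega(zv+u)].
\end{equation}
Here $\rho_v$ is a linear combination, independent of $z$, of integrals over small $(k-1)$-dimensional tori in the space $\one\cdot u=0$. It acts on quotients of holomorphic germs by products of forms $u_J$ with $v_J=0$. The substitution $u\mapsto e^{i\theta}u$ shows that \emph{$\rho_v$ depends only on the homogeneous part of degree $1-k$.}

\subsection{Proof of Theorem \ref{lower}}
Write $T=T^{(i)}$ and $Z=Z^{(i)}$, and let $0<\sigma<\beta/M_k$. By \eqref{choice}, Proposition~\ref{shift} applies in $\Re z\ge-\sigma$. Define the polynomial $P$ by $P(\log x)=\Res_{z=0}Z(z)x^z$. For $0<h<1$, Mellin inversion and a shift to $\Re z=-\sigma$ give
\begin{align}
\frac1h\int_0^hT(xe^y)dy&=\frac1{2\pi i}\int_{(1)}Z(z)x^z\frac{e^{hz}-1}{hz}dz\notag\\
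&=P(\log x)+O\Big(hx^\epsilon+x^{-\sigma}\int_\R\frac{|Z(-\sigma+it)|}{1+h|t|}dt\Big).\label{smooth}
\end{align}
The last integral is $O(h^{-a-\epsilon})$. Since $x^kT(x)$ is nondecreasing, $T(x)$ is at most $e^{kh}$ times the average on the left, and at least $e^{-kh}$ times the same average at $xe^{-h}$. Taking $h=x^{-\sigma/(1+a)}$ gives $T(x)=P(\log x)+O(x^{-\sigma/(1+a)+\epsilon})$. Necessarily $P=P^{(i)}$, and the first assertion follows.

Now let $k=3$ and $\beta=1/2$, so that $a\le2/3$. Fix $1/3<\sigma<1/2$. By \eqref{smooth} with $h=x^{-1/2}$, it suffices to continue each $Z_\Lambda$ to $\Re z=-\sigma$, bounded for large $|\Im z|$, with
\begin{equation}\label{mean}
\int_{-Y}^Y|Z_\Lambda(-\sigma+iy)|dy\ll Y^{O(\epsilon)}\qquad(Y\ge2).
\end{equation}
In the plane $\one\cdot v=1$, the flats are cut out by the equations $v_j=0$ and $v_j=1$. So every flat contains a standard basis vector $\mathbf e_j$, except for the lines through the permutations of $(1,1,-1)$.

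If $\mathbf e_j\in\Lambda$, take $v_\Lambda$ within $\epsilon$ of $\mathbf e_j$. Proposition~\ref{shift} gives the continuation. The left side of \eqref{mean} is bounded by integrals of $|\Omega|$ over $t\in\Lambda$, $|\one\cdot t|\le Y$, with small shifts coming from the tori. By the proof of \eqref{slice}, the part $\|t\|>Y^4$ contributes $O(1)$. In the rest, the factors $\zeta(1+s_J)$ with $j\notin J$ are $O(Y^{O(\epsilon)})$. The product of the others is $\ll1+\sum_{J\ni j}|\zeta(1+s_J)|^4$, where $1/2\le\Re(1+s_J)\le3/4$. Choose coordinates on $\Lambda$ among the $t_i$, and split into dyadic boxes. For each $J\ni j$, integrate first over the variable with the longest range among those occurring in $t_J$. By the fourth moment of $\zeta$~\cite[Chapter VII]{Ti}, the mean of $|\zeta(1+s_J)|^4$ over a box is $O(Y^\epsilon)$. The weight $\prod(1+|t_i|)^{-1}$ has integral $O(1)$ over the box, and \eqref{mean} follows.

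If $v=(1,1,-1)$, only two simple polar hyperplanes contain $v$. With $y=p^{-z}$, the Euler factor of $G(z,zv)$ is
$$
\sum_{m\ge0}\frac{(1+y+\cdots+y^m)^3}{(py)^m}=\frac{1+2/p+2y/p+y/p^2}{\prod_{n=-1}^2(1-y^n/p)}.
$$
So for $i=1,3$, \eqref{rho} shows that $Z_v(z)$ is a constant times
$$
\kappa^{(i)}(zv)\zeta(1-z)\zeta(1+z)^3\zeta(1+2z)\prod_p\Big(1-\frac1p\Big)^2\Big(1-\frac yp\Big)^2\Big(1+\frac{2+2y}p+\frac y{p^2}\Big).
$$
For $i=2$, divide the expression for $i=1$ by $\zeta(1+z)$. The product converges absolutely for $\Re z>-1/2$. Thus $Z_v(z)\ll|\Im z|^{-1}$ for $-\sigma\le\Re z<0$ and $|\Im z|\geq1$, and \eqref{mean} holds again. \qed

\section{Large Tuples and Proof of Theorem \ref{upper}}
In this section $k\ge100$. By \eqref{choice}, we may assume that $\|v_\Lambda\|<\|b\|$ whenever $\dim\Lambda\ge2$ and $b$ is large.

\subsection{The residues at large tuples}
The following sign rule is the one that characterizes the Jeffrey--Kirwan residue~\cite{JK}. We read it off from Proposition~\ref{shift} by means of a test function.

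\begin{lemma}\label{JK}
Let $v$ be large with $\one\cdot v=1$. Let $B\subseteq E(v)$ be a basis containing $\one$, and put $B^*=B\setminus\{\one\}$. Suppose that $\sgn v=\sum_{\eta\in B}c_\eta\eta$ with all $c_\eta\ne0$. Then $\rho_v[\prod_{\eta\in B^*}l_\eta(u)^{-1}]$ is positive if $c_\eta>0$ for all $\eta\in B^*$, and is zero otherwise.
\end{lemma}
\begin{proof}
The forms $z=\one\cdot s$ and $w_\eta=(\one-\eta)\cdot s/2$, $\eta\in B^*$, are coordinates on $\C^k$, and each $w_\eta$ is one of the $s_J$. Apply Proposition~\ref{shift} to
$$
\Omega(s)=e^{z^2}\prod_{\eta\in B^*}\frac{\exp(w_\eta^2+Lc_\eta w_\eta)}{w_\eta}.
$$
Fix a small real $z<0$, and let $L\to+\infty$. The integral \eqref{Z} factors, so that
$$
Z(z)=c\,e^{z^2}\prod_{\eta\in B^*}\frac1{2\pi i}\int_{(1)}e^{w^2+Lc_\eta w}\frac{dw}w
$$
with a constant $c>0$. Each factor tends to $1$ if $c_\eta>0$, and to $0$ if $c_\eta<0$.

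Now consider the right side of \eqref{decomp}. We have $\sum_Bc_\eta=\sgn v\cdot v=\|v\|$, so
$$
2\sum_{\eta\in B^*}c_\eta w_\eta=\|v\|z-\sgn v\cdot s.
$$
If $\dim\Lambda\ge2$, the real part of this is negative for $\Re s$ near $zv_\Lambda$, because $\|v_\Lambda\|<\|v\|$. Hence $Z_\Lambda(z)\to0$. On a line other than $\R v$, fewer than $k-1$ of the $w_\eta$ vanish, so \eqref{rho} is zero by homogeneity. Finally, $Z_v(z)=e^{z^2}\rho_v[\prod_{B^*}l_\eta^{-1}]$, again by homogeneity. Comparing the limits proves the lemma.
\end{proof}

The terms $Z_v$ with $v$ in one $W$-orbit involve the same Euler product, so we treat them together. Let $\Omega=\kappa F$, where $\kappa$ is $\kappa^{(1)}$ or $\kappa^{(3)}$. Represent each orbit of large tuples by some $b\in(0,\infty)^k$, and put
$$
G_b(z,u)=G(z,zb+u)\prod_{\eta\in E(b)}l_\eta(u).
$$
Let $\mathcal V(b)=\{v\in Wb:\one\cdot v=1\}$. For each $v\in\mathcal V(b)$ fix $\gamma_v\in W$ with $v=\gamma_vb$. For a holomorphic germ $g$ at $0\in\C^k$, define
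$$
L_{b,z}[g]=\sum_{v\in\mathcal V(b)}\rho_v\left[\frac{\kappa(zv+u)\,g(\gamma_v^{-1}u)}{\prod_{\eta\in E(v)\setminus\{\one\}}l_\eta(u)}\right].
$$
Since no $v_j$ is zero, this is a linear form in the jet of $g$ whose coefficients are rational functions of $z$. By Lemma~\ref{euler} and \eqref{rho},
\begin{equation}\label{orbit}
\sum_{v\in\mathcal V(b)}Z_v(z)=L_{b,z}[G_b(z,\cdot)].
\end{equation}

\begin{lemma}\label{nonzero}
Let $b$ be the tuple of Lemma~\ref{special}, and let $\Gamma$ be its stabilizer. There are a $\Gamma$-invariant polynomial $q$, a tuple $v^*\in\mathcal V(b)$ and a constant $c>0$ such that, for every holomorphic germ $h$,
$$
L_{b,z}[hq]=c\,\kappa(zv^*)h(0).
$$
\end{lemma}
\begin{proof}
Since $b$ has positive coordinates, its stabilizer in $W$ consists of permutations. Let $B=\{\eta^1,\ldots,\eta^k\}$ be the basis of Lemma~\ref{special}, and put
$$
q(u)=\sum_{\gamma\in\Gamma}\ \prod_{\eta\in E(b)\setminus\gamma B}l_\eta(u),\qquad v^*=(\eta^1_jb_j)_{j\le k}.
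$$
Consider the term of $L_{b,z}[hq]$ indexed by $v$ and $\gamma$, and let $B'=\gamma_v\gamma B\subseteq E(v)$. If $\one\notin B'$, the numerator contains $l_{\one}(u)$, which is zero on the space $\one\cdot u=0$. If $\one\in B'$, the term equals
$$
\kappa(zv)h(0)\,\rho_v\Big[\prod_{\eta\in B'\setminus\{\one\}}l_\eta(u)^{-1}\Big].
$$
Here $\sgn v=\gamma_v\gamma\one=\sum_rc_r\gamma_v\gamma\eta^r$, and only $c_1$ is negative. By Lemma~\ref{JK}, the last factor is positive if $\gamma_v\gamma\eta^1=\one$, and is zero otherwise. In the first case $v$ is a permutation of $v^*$, so $\kappa(zv)=\kappa(zv^*)$. This case occurs for $v=v^*$, since the sign change by $\eta^1$ lies in $\gamma_{v^*}\Gamma$.
\end{proof}

\subsection{A denseness lemma}
We need to control several zeta factors at rationally dependent heights. Joint denseness and universality at such heights are due to Pa\'nkowski~\cite{P1,P2}. We must also control the phases $p^{it}$ and
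$$
\xi(t)=\exp\Big(it\log\frac t{2\pi e}\Big),
$$
so we give a proof. It follows Bohr's method~\cite[Chapter XI]{Ti}.

\begin{lemma}\label{dense}
Let $m_1,\ldots,m_r$ be nonzero integers with distinct absolute values, and let $\alpha_1,\ldots,\alpha_r\in(1/2,1)$. Let $t_0\in\R$ and $|\xi_0|=1$, and let $y_1,\ldots,y_r$ be jets in one variable with nonzero constant terms. There is a sequence $t\to\infty$ along which $\xi(t)\to\xi_0$, $p^{it}\to p^{it_0}$ for every prime $p$, and the jet of $\zeta$ at $\alpha_j+im_jt$ tends to $y_j$ for every $j$.
\end{lemma}
\begin{proof}
Let $y^*\in\C^{r(D+1)}$ list the derivatives of order at most $D$ of logarithms of the $y_j$. For $|\omega|=1$, let $g_p(\omega)$ list those of the functions $-\log(1-\omega^{m_j}p^{-s})$ at $s=\alpha_j$. Each $g_p$ has mean zero on the unit circle, and $\sum_p\max|g_p|^2<\infty$.

For a unit vector $c$, the real function $\phi_p=\Re\langle g_p,c\rangle$ has mean zero. So its maximum is at least the modulus of each of its Fourier coefficients. Since the $|m_j|$ are distinct, the $m_j$-th coefficient is
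$$
\frac12p^{-\alpha_j}\sum_{d\le D}\overline{c_{j,d}}(-\log p)^d+O(p^{-1-\delta})
$$
for some $\delta>0$. Hence $\sum_p\max\phi_p=\infty$, and by compactness the divergence is uniform in $c$. Thus, for any $P_0$, the convex hull of the set of sums $\sum_{P_0<p\le P_1}g_p(\omega_p)$ contains any given point once $P_1$ is large. By the Shapley--Folkman lemma, each point of this hull is within $O(\max_{p>P_0}\max|g_p|)$ of one of the sums.

Fix $\epsilon>0$, take $P_0$ large, and then take $P_1$ large. By the above, the conditions
$$
|\xi-\xi_0|<\epsilon,\qquad|\omega_p-p^{-it_0}|<\epsilon\quad(p\le P_0),\qquad\Big|\sum_{p\le P_1}g_p(\omega_p)-y^*\Big|<\epsilon
$$
define a nonempty open subset of a torus, of normalized measure $\varrho>0$. We may assume that $\sum_{p>P_1}\max|g_p|^2<\epsilon^2/2$. For any $P_2>P_1$, add the condition $|\sum_{P_1<p\le P_2}g_p(\omega_p)|<\epsilon$. By Chebyshev's inequality, the measure is still at least $\varrho/2$. The curve $(\xi(t),(p^{-it})_{p\le P_2})$ is equidistributed, by Weyl's criterion and the first derivative test. So it satisfies all these conditions on a set of $t$ of lower density at least $\varrho/2$. For such $t$, the jet of $\zeta_{P_2}(s)=\prod_{p\le P_2}(1-p^{-s})^{-1}$ at $\alpha_j+im_jt$ is $y_j+O(\epsilon)$.

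By Carlson's mean value theorem, the mean square of $\zeta-\zeta_{P_2}$ on a line $\Re s=\alpha\in(1/2,1)$ is at most $\sum_{n>P_2}n^{-2\alpha}$. By Cauchy's formula, for large $P_2$ the jets of $\zeta$ and $\zeta_{P_2}$ at our points differ by less than $\epsilon$ outside a set of $t$ of upper density at most $\varrho/4$. So all the approximations hold for arbitrarily large $t$. Now let $\epsilon\to0$ and $P_0\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}
If $\lambda\ge0.28$, the first inequality of \eqref{ratio} gives $2\lambda M_k>1.1M_{k-1}$, which implies \eqref{gap}. If $\lambda>0$, use \eqref{Mk} to fix $m$ with $M_m>\lambda^{-m-1}$. By the second inequality of \eqref{ratio}, any $m+1$ consecutive values of $k\geq100$ include one with $\lambda M_k>M_{k-1}$, and this also implies \eqref{gap}.

Now assume \eqref{gap}, and suppose that $\Theta_k^{(i)}>(1+9/k)/(2M_k)$. Choose an irrational $\sigma$ with
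$$
\frac{1+9/k}{2M_k}<\sigma<\min\Big(\Theta_k^{(i)},\ \frac\lambda{M_{k-1}},\ \frac2{3M_k}\Big).
$$
By \eqref{choice}, we may assume that $\sigma M(v_\Lambda)<\lambda$ whenever $\dim\Lambda\ge2$. Let $K$ be a positive common denominator of all $n_\eta(b)$ with $b$ rigid.

\medskip
$\mathbf{1.}$ \emph{Reduction to large tuples.} By \eqref{asy}, $Z^{(i)}$ continues meromorphically beyond $\Re z=-\sigma$, and it is bounded on that line. If $i=2$, it follows that $Z^{(1)}(z)=\zeta(1+z)Z^{(2)}(z)\ll|z|^{1/2}$ there. So in every case, one of $Z^{(1)}$ and $Z^{(3)}$ continues to the line and is $O(|z|^{1/2})$ on it. We work with that one.

Apply Proposition~\ref{shift} with $\beta=\lambda$ and $a=0$. All terms of \eqref{decomp}, other than the $Z_v$ with $v$ large, continue to $\Re z=-\sigma$ and are bounded there. By \eqref{orbit}, the sum of the remaining terms is
$$
Z^*(z)=\sum_bL_{b,z}[G_b(z,\cdot)],
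$$
where $b$ runs over our orbit representatives. By \eqref{G}, $Z^*$ is meromorphic for $-2/(3M_k)<\Re z<0$. From now on $z=-\sigma+iKt$ with $t\to+\infty$. We have shown that
\begin{equation}\label{small}
Z^*(z)\ll t^{1/2}.
\end{equation}

\medskip
$\mathbf{2.}$ \emph{$Z^*$ as a polynomial in jets of $\zeta$.} Let $\mathcal B$ be the algebra of functions $\sum_{r\in\Q_{>0}}c_rr^{it}$ with $\sum|c_r|<\infty$. At $s=zb+u$ we have $\ell_\eta=n_\eta(b)z+l_\eta(u)$. Call a factor of $G_b(z,u)$ \emph{critical} if it has the form
$$
\zeta(1+nz+w)\ \text{ with }n>0,\qquad\text{or}\qquad\zeta(2+nz+w)^{-1}\ \text{ with }\sigma n>1,
$$
where $w$ is a linear form in $u$. Let $h_{b,t}(u)$ be the product of the other factors. These are absolutely convergent Dirichlet series, together with the factors $l_\eta\zeta(1+l_\eta)$ for $\eta\in E(b)$. So the Taylor coefficients of $h_{b,t}$ lie in $\mathcal B$.

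For each $n$ that occurs in a critical factor for some $b$, let $Y_n(t)\in\C^{D+1}$ be the jet at $w=0$ of
$$
\begin{cases}
\zeta(1+nz+w)&\text{if }0<\sigma n<1/2,\\
\zeta(-nz-w)&\text{if }1/2<\sigma n<2/3,\\
\zeta(2+nz+w)^{-1}&\text{if }1<\sigma n<4/3.
\end{cases}
$$
In each case $\zeta$ is evaluated at a point with real part in $(1/2,1)$ and imaginary part $\pm Knt$. The three ranges of $n$ are disjoint, so Lemma~\ref{dense} applies to the family $Y(t)=(Y_n(t))_n$. In the middle range we use the functional equation
$$
\zeta(1+nz+w)=\chi(1+nz+w)\zeta(-nz-w).
$$
Replacing the jets $Y_n(t)$ by indeterminates $Y_n$ in $L_{b,z}[G_b(z,\cdot)]$, we obtain a polynomial $Q_{b,t}(Y)$. With $Q_t=\sum_bQ_{b,t}$, we have
$$
Z^*(z)=Q_t(Y(t))
$$
whenever $Y(t)$ is finite.

By Stirling's formula, each derivative $\chi^{(d)}(1+nz)$ is
$$
t^{\sigma n-1/2}\,\xi(t)^{-Kn}(Kn)^{-iKnt}
$$
times a function with a complete asymptotic expansion in the terms $t^{-m}(\log t)^j$, where $m\ge0$ and $0\le j\le d$. Note that $(Kn)^{-iKnt}\in\mathcal B$. Expanding the rational coefficients of $L_{b,z}$ as well, we get, coefficient by coefficient,
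\begin{equation}\label{expand}
Q_t(Y)=\sum_{\alpha,j}t^\alpha(\log t)^jQ_{\alpha,j}(t;\xi(t),Y)+O(1),\qquad Q_{\alpha,j}\in\mathcal B[\xi^{\pm1},Y].
\end{equation}
The sum is over finitely many pairs with $\alpha>0$ and $j\ge0$.

\medskip
$\mathbf{3.}$ \emph{Different orbits do not cancel.} The polynomial $Q_{b,t}$ is homogeneous in each block $Y_n$ with $0<n\le M_k$, of degree $\#\{\eta:n_\eta(b)=n\}$. By the symmetry $\eta\mapsto-\eta$, these degrees determine the multiset of all $\eta\cdot b$. They therefore determine the function $\prod_j\cosh(b_jy)$, whose zeros determine $b$ up to order. So the $Q_{b,t}$ for different orbits have no monomial in common. Writing $\|\cdot\|$ for the norm of the vector of coefficients, we get $\|Q_t\|\ge\|Q_{b,t}\|$ for each $b$.

\medskip
$\mathbf{4.}$ \emph{One orbit has a large coefficient.} Let $b$ be the tuple of Lemma~\ref{special}, taken as the representative of its orbit, and let $q$ be as in Lemma~\ref{nonzero}. By Lemma~\ref{span}, there are finitely many constants $d_\nu$ and germs $f_n^\nu$, independent of $t$, such that as jets
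$$
q(u)=\sum_\nu d_\nu\prod_{n_\eta(b)>0}f^\nu_{n_\eta(b)}(l_\eta(u)).
$$
Put $f_n^\nu=1$ for any other $n$. Let $Y^\nu$ be the point whose block $Y_n$, in the three ranges above, is the jet of
$$
f_n^\nu(w),\qquad f_n^\nu(w)\frac{\chi(1+nz)}{\chi(1+nz+w)},\qquad1
$$
respectively. Its coordinates are $O(\log^Dt)$. By Lemma~\ref{nonzero},
$$
\sum_\nu d_\nu Q_{b,t}(Y^\nu)=c\,\kappa(zv^*)\,h_{b,t}(0)\prod_{\sigma n_\eta(b)>1/2}\chi(1+n_\eta(b)z).
$$
Since $|\kappa(zv^*)|\asymp t^{-k}$, this gives
$$
\|Q_{b,t}\|\gg t^{\Delta-k-\epsilon}|h_{b,t}(0)|,\qquad\Delta=\sum_\eta\max\Big(\sigma n_\eta(b)-\frac12,\,0\Big).
$$
Now $h_{b,t}(0)$ is $H(z,zb)$ times nonvanishing factors. The function $H(z,zb)$ is holomorphic for $|\Re z|<2/(3M_k)$ and is nonzero at $z=0$. So $h_{b,t}(0)$ is a nonzero element of $\mathcal B$. Being almost periodic, it does not tend to $0$.

If $\eta$ has its entries $+1$ on the set $I$, then $n_\eta(b)=M(b)-b_I$. The mean of this over $|I|=3$ is at least $(1-6/k)M(b)\ge(1-8/k)M_k$. Hence, for $k\ge100$,
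$$
\Delta\ge\binom k3\frac{(1+9/k)(1-8/k)-1}2=\frac{(k-1)(k-2)(k-72)}{12k}>k+1.
$$
Together with Step 3, this shows that $\|Q_t\|$ is not $O(t)$.

\medskip
$\mathbf{5.}$ \emph{Conclusion.} By Step 4, some $Q_{\alpha,j}$ in \eqref{expand} is nonzero, and the lexicographically largest such pair $(\alpha,j)$ has $\alpha\ge1$. Choose $t_0\in\R$, $|\xi_0|=1$ and a point $Y^0$ with $Q_{\alpha,j}(t_0;\xi_0,Y^0)\ne0$. We may assume that all the jets in $Y^0$ have nonzero constant terms.

By Lemma~\ref{dense}, there is a sequence $t\to\infty$ along which $Y(t)\to Y^0$, $\xi(t)\to\xi_0$, and $p^{it}\to p^{it_0}$ for all $p$. Along it, every element of $\mathcal B$ tends to its value at $t_0$. So \eqref{expand} gives
$$
\frac{Z^*(z)}{t^\alpha(\log t)^j}\longrightarrow Q_{\alpha,j}(t_0;\xi_0,Y^0)\ne0.
$$
This contradicts \eqref{small}. \qed

\end{document}
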